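\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On special quadro-quadric transformations onto a quadric]{On special quadro-quadric transformations of a projective space onto a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Staglian\`o proved that the base locus of a special birational transformation of type $(2,2)$ from $\PP^n$ onto a smooth quadric is a hyperplane section of a Severi variety. We give a short proof which is the same in all dimensions and uses no classification theorem. It identifies the base locus with the sections of the base locus of the inverse map by tangent hyperplanes of the quadric.
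\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi:\PP^n\dashrightarrow\Q\subset\PP^{n+1}$ be a birational map from a complex projective space onto a quadric, and let $\B$ and $\B'$ be the base schemes of $\varphi$ and $\varphi^{-1}$. The map has \emph{type $(2,2)$} when both $\varphi$ and $\varphi^{-1}$ are given by quadratic forms, and neither by linear forms. It is \emph{special} when $\B$ is smooth and connected. The main theorem of Staglian\`o's paper \cite[Theorem~5.1]{Sta} says that, for such a map onto a smooth quadric, $\B$ is a hyperplane section of a Severi variety. The purpose of this note is to prove that theorem by elementary means (Theorem~\ref{thm:main}).

The original proof uses Russo's Divisibility Theorem for varieties with quadratic entry locus \cite{Rus} to reduce to $n\in\{4,7,13,25\}$, and treats these cases separately. For $n=7$ and $n=13$ it relies on the classifications of conic-connected, del Pezzo and Mukai manifolds. For $n=25$ it shows that $\B'$ is smooth, through eight claims on entry loci and tangential projections, and then applies the classifications of Zak \cite{Zak} and of Ein and Shepherd-Barron \cite{ESB}. Alzati and Sierra \cite[Theorem~5]{AS} obtain the statement within a classification for a larger class of targets, by studying the planes in the target and combining the methods of \cite{Zak} and \cite{Rus}. Li \cite{Li} extends it to smooth hypersurfaces, quoting \cite{Sta} for quadrics, and treats complete intersections under the assumption that $\B'$ is smooth.

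Here both the smoothness of $\B'$ and the description of $\B$ come from one observation (Proposition~\ref{prop:section}): at every point $b\in\Q$ outside a certain cubic section, a differential gives a projective equivalence of schemes
\[
\B\simeq\B'\cap T_b\Q .
\]
The cubic section is reduced and irreducible (Proposition~\ref{prop:blowup}), so these hyperplanes $T_b\Q$ cover $\PP^{n+1}$. Thus every point of $\B'$ lies on a smooth hyperplane section, and $\B'$ is smooth. The remaining conditions in the definition of a Severi variety are then checked directly.

Besides generalities, the proof uses only the factoriality of quadrics of rank at least $5$ and the formulas for the Picard group and canonical class of a blow-up. In particular, we need only assume that $\Q$ has rank at least $5$. Zak's classification enters afterwards, in Corollary~\ref{cor:four}, to turn the theorem into a list of four maps.

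Several ingredients come from earlier work. The comparison of canonical classes in Proposition~\ref{prop:blowup} is the method of \cite{ESB}, and versions of that proposition and of the secant line argument in Theorem~\ref{thm:main} appear in \cite{Sta,Li}; we include full proofs. The identities \eqref{eq:inverse} and \eqref{eq:norms} are the analogues of those used by Pirio and Russo \cite{PR} for Cremona transformations. Differentiating an inversion map of degree $-1$ is a classical device in the theory of Jordan algebras, and Chaput \cite{Cha} used it to prove that Severi varieties are homogeneous. The closest precedent for Proposition~\ref{prop:section} is in \cite[\S2.1]{AS}, where projection from a general point embeds $\B$ in the variety of lines through a point of the target.

\section{Preliminaries and notation}

We work over $\CC$. Base loci and intersections carry their scheme structure. The differential of a map $f$ at $a$ is written $df_a$, so that $f(ta+x)=t^2f(a)+t\,df_a(x)+f(x)$ when $f$ is homogeneous quadratic.

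\subsection*{Severi varieties}
The secant variety $\Sec(Y)$ of a smooth variety $Y\subset\PP^m$ is the union of the lines containing a length $2$ subscheme of $Y$. A \emph{Severi variety} is a smooth irreducible nondegenerate variety $Y\subset\PP^m$ with $\Sec(Y)\neq\PP^m$ and $2m=3\dim(Y)+4$.

\subsection*{The transformation}
The following notation is fixed throughout.

\begin{notation}\label{not}
Let $n\geq3$ and let $\Q=V(q)\subset\PP^{n+1}$ be a quadric of rank at least $5$, for instance a smooth one. Let $\varphi:\PP^n\dashrightarrow\Q$ be a special birational transformation of type $(2,2)$. Choose quadratic forms $F=(F_0,\dots,F_{n+1})$ in $x_0,\dots,x_n$ defining $\varphi$, and $G=(G_0,\dots,G_n)$ in $y_0,\dots,y_{n+1}$ defining $\varphi^{-1}$. Put
\[
\B=V(F)\subset\PP^n,\qquad \B'=V(q,G)\subset\PP^{n+1},\qquad r=\dim(\B).
\]
\end{notation}

The graded ring $A=\CC[y_0,\dots,y_{n+1}]/(q)$ is a unique factorization domain \cite[II, Exercise~6.5]{Har}. Since neither map can be given by forms of lower degree, the $F_i$ have no common factor in $\CC[x_0,\dots,x_n]$ and the $G_i$ have none in $A$. Hence $\B\subset\PP^n$ and $\B'\subset\Q$ have codimension at least $2$.

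\subsection*{The two cubics}
The vector $G(F(x))$ is proportional to $x$, and on $\Q$ the vector $F(G(y))$ is proportional to $y$. By unique factorization there are nonzero cubic forms $N\in\CC[x_0,\dots,x_n]$ and $M\in A$ such that
\begin{equation}\label{eq:inverse}
G(F(x))=N(x)\,x,\qquad F(G(y))=M(y)\,y\ \text{ in } A.
\end{equation}
We also write $M$ for a fixed cubic polynomial representing it. Computing $F\circ G\circ F$ and $G\circ F\circ G$ in two ways gives
\begin{equation}\label{eq:norms}
M(F(x))=N(x)^2,\qquad N(G(y))=M(y)^2\ \text{ in } A.
\end{equation}
Put $U=\PP^n\setminus V(N)$ and $U'=\Q\setminus V(M)$. By \eqref{eq:inverse} and \eqref{eq:norms}, the maps
\begin{equation}\label{eq:j}
x\longmapsto F(x)/N(x),\qquad y\longmapsto G(y)/M(y)
\end{equation}
are mutually inverse isomorphisms between the affine cones over $U$ and $U'$, with vertices removed. In particular $U'$ is smooth and disjoint from $\B'$, and $\varphi^{-1}$ is injective on $U'$.

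\section{Properties of the two base loci}

\begin{proposition}\label{prop:section}
For every $b\in U'$, there is a projective isomorphism from $\PP^n$ to the tangent hyperplane $T_b\Q$ which carries the scheme $\B$ onto the scheme $\B'\cap T_b\Q$.
\end{proposition}

\begin{proof}
Represent $b$ by a vector with $M(b)=1$ and put $a=G(b)$. Then $N(a)=1$ and $F(a)=b$. The differentials of the maps \eqref{eq:j} at $a$ and $b$ are
\[
P(x)=dF_a(x)-dN_a(x)\,b,\qquad P'(y)=dG_b(y)-dM_b(y)\,a .
\]
They are mutually inverse linear isomorphisms between $\CC^{n+1}$ and $\ker(dq_b)$, the cone over $T_b\Q$. It therefore suffices to show that, as schemes, $P'$ maps $\B'\cap T_b\Q$ into $\B$ and $P$ maps $\B$ into $\B'$. We check this in the standard affine charts, on points with values in an arbitrary $\CC$-algebra $R$.

Let $y\in R^{n+2}$ have a coordinate equal to $1$ and satisfy $q(y)=dq_b(y)=0$ and $G(y)=0$. Over $R[t]$ we have $q(tb+y)=0$ and $G(tb+y)=t\,(ta+dG_b(y))$, so \eqref{eq:inverse} gives
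\[
t^2\,F\bigl(ta+dG_b(y)\bigr)=M(tb+y)\,(tb+y).
\]
One coordinate of $tb+y$ is invertible modulo $t^2$. Hence $t^2$ divides $M(tb+y)$, which means that $M(tb+y)=t^3+t^2\,dM_b(y)$. Cancelling $t^2$, we obtain
\[
F\bigl(ta+dG_b(y)\bigr)=\bigl(t+dM_b(y)\bigr)(tb+y).
\]
At $t=-dM_b(y)$ this says that $F(P'(y))=0$.

Conversely, let $x\in R^{n+1}$ have a coordinate equal to $1$ and satisfy $F(x)=0$. Then $F(ta+x)=t\,(tb+dF_a(x))$. The same computation and the identity $q\circ F=0$ give, respectively,
\[
G\bigl(tb+dF_a(x)\bigr)=\bigl(t+dN_a(x)\bigr)(ta+x),\qquad q\bigl(tb+dF_a(x)\bigr)=0 .
\]
At $t=-dN_a(x)$ these say that $G(P(x))=0$ and $q(P(x))=0$.
\end{proof}

\begin{proposition}\label{prop:blowup}
\leavevmode
\begin{enumerate}
\item\label{it:prime} $M$ is a prime element of $A$.
\item\label{it:irr} $(\B')_{\mathrm{red}}\subset\PP^{n+1}$ is irreducible and nondegenerate.
\item\label{it:num} There is an integer $k$ with $n=3k+1$ and $r=2k-1$.
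\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\subset\PP^n\times\Q$ be the closure of the graph of $\varphi$, with projections $\pi$ and $\pi'$. Then $\pi$ is the blow-up of $\B$. As $\B$ is smooth and connected, $X$ is smooth and the exceptional divisor $E$ is irreducible. Put $E'=\pi'^{-1}(\B')$. Since $\varphi^{-1}$ is a morphism outside $\B'$, the map $\pi'$ restricts to an isomorphism $X\setminus E'\simeq\Q\setminus\B'$.

(\ref{it:prime}) The set $D=\Q\setminus U'$ has pure dimension $n-1$, so $D\setminus\B'$ is dense in it. By \eqref{eq:inverse}, $\varphi^{-1}$ sends $D\setminus\B'$ into $\B$. Thus $D\subseteq\pi'(E)$, and equality holds because $E$ is irreducible of dimension $n-1$. So $D$ is irreducible, and $M$ is either prime or the cube of a linear form.

Locally on $X$, represent $\pi$ by a nowhere vanishing vector of functions $x$. Then $F(x)=e\,y$, where $e$ is an equation of $E$ and $y$ is a nowhere vanishing vector representing $\pi'$. By \eqref{eq:inverse} we have $e^2G(y)=N(x)\,x$. Hence $E'$ is the effective divisor
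\begin{equation}\label{eq:Eprime}
E'=\pi^*V(N)-2E .
\end{equation}
It does not contain $E$, since $\pi'(E)=D\not\subseteq\B'$. So $N$ vanishes to order exactly $2$ along $E$. Then $M(F)=N^2$ vanishes to order exactly $4$, and $M$ cannot be a cube.

(\ref{it:irr}) If $N$ had a linear factor $h$, then $h(G)$ would be a divisor of degree $2$ of $N(G)=M^2$ in $A$, contrary to (\ref{it:prime}). Thus $N$ is irreducible. Its strict transform $E'$ is a prime divisor, and so $(\B')_{\mathrm{red}}=\pi'(E')$ is irreducible. If a linear form $\ell$ vanishes on $\pi'(E')$, then the quadratic form $\ell(F)$ vanishes on the irreducible cubic $\pi(E')=V(N)$. Hence $\ell(F)=0$, so $\ell$ vanishes on $\Q$ and $\ell=0$.

(\ref{it:num}) Let $H$ be the pull-back of a hyperplane of $\PP^n$. By \cite[II, Exercise~8.5]{Har}, $\Pic(X)=\ZZ H\oplus\ZZ E$ and
\[
K_X\sim-(n+1)H+(n-r-1)E .
\]
On the other hand $\omega_{\Q}\simeq\mathcal O_{\Q}(-n)$, a hyperplane section of $\Q$ pulls back to $2H-E$, and $\pi'$ is an isomorphism outside the prime divisor $E'$. By \eqref{eq:Eprime} we have $E'\sim3H-2E$, so for some integer $k$
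\[
K_X\sim-n(2H-E)+k(3H-2E).
\]
The coefficients of $H$ and $E$ give $n=3k+1$ and $r=2k-1$.
\end{proof}

\section{Transformations of type $(2,2)$ onto a quadric}

\begin{theorem}\label{thm:main}
Let $\varphi:\PP^n\dashrightarrow\Q\subset\PP^{n+1}$ be a special birational transformation of type $(2,2)$ onto a quadric of rank at least $5$. Then $\B'\subset\PP^{n+1}$ is a Severi variety, and $\B\subset\PP^n$ is projectively equivalent to a hyperplane section of $\B'$.
\end{theorem}

\begin{proof}
The second assertion is Proposition~\ref{prop:section}. By Proposition~\ref{prop:blowup}(\ref{it:irr}), the support of $\B'$ is irreducible and nondegenerate, so three conditions remain to be checked.

\smallskip
\noindent\emph{Claim 1: $\dim(\B')=r+1$ and $2(n+1)=3\dim(\B')+4$.}
For $b\in U'$, the hyperplane $T_b\Q$ does not contain the support of $\B'$, and it cuts $\B'$ in dimension $r$ by Proposition~\ref{prop:section}. By Proposition~\ref{prop:blowup}(\ref{it:num}) we get $\dim(\B')=r+1=2k$, while $n+1=3k+2$.

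\smallskip
\noindent\emph{Claim 2: the scheme $\B'$ is smooth.}
Let $z\in\B'$ and consider the linear form $\ell(y)=dq_y(z)$. It vanishes at some $b\in U'$. Indeed, otherwise $\ell$ would divide a power of $M$ in $A$ by the Nullstellensatz, whereas $M$ is a prime of degree $3$. For this $b$, the point $z$ lies on $\B'\cap T_b\Q$, which is smooth of dimension $r$ by Proposition~\ref{prop:section}. Cutting by a hyperplane lowers the dimension of a Zariski tangent space by at most one. So the Zariski tangent space of $\B'$ at $z$ has dimension at most $r+1$. Since $\B'$ is irreducible of dimension $r+1$, it is smooth at $z$.

\smallskip
\noindent\emph{Claim 3: $\Sec(\B')$ does not meet $U'$, and hence $\Sec(\B')\neq\PP^{n+1}$.}
Suppose that a line $L$ through a point $b\in U'$ contains a length $2$ subscheme of $\B'$. Then $q,G_0,\dots,G_n$ restrict on $L$ to constant multiples of a single quadratic form $f$. From $G(b)\neq0$ we get $f(b)\neq0$, and then $q(b)=0$ forces $L\subset\Q$. Moreover $\varphi^{-1}$ is constant on the infinite set $L\cap U'$. This contradicts its injectivity on $U'$.
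\end{proof}

\section{The four examples}

To make the theorem explicit we now quote the classification of Severi varieties. Nothing in this section was used above.

\begin{example}\label{ex:jordan}
Let $J$ be the complexification of the Jordan algebra of Hermitian $3\times3$ matrices over $\mathbb R$, $\CC$, $\mathbb H$ or $\mathbb O$. Its adjoint map $y\mapsto y^\#$ is quadratic and satisfies $(y^\#)^\#=\det(y)\,y$, where $\det$ is an irreducible cubic. It thus defines a birational involution $\psi$ of $\PP(J)$. The base scheme $Y_J$ of $\psi$ is, respectively,
\[
\nu_2(\PP^2)\subset\PP^5,\qquad \PP^2\times\PP^2\subset\PP^8,\qquad \mathbb G(1,5)\subset\PP^{14},\qquad E_6\subset\PP^{26}.
\]
By Zak's theorem \cite[IV, Theorem~4.7]{Zak}, these are all the Severi varieties up to projective equivalence. We also use two standard properties of these four varieties (see \cite[Chapters~III and~IV]{Zak} and \cite{ESB,Cha}):
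\begin{enumerate}
\item[(a)] the components of $y^\#$ form a basis of the quadrics containing $Y_J$;
\item[(b)] the hyperplanes cutting $Y_J$ in a smooth scheme form a single orbit under the projective automorphisms of $Y_J$, namely the orbit of $\{\tr=0\}$.
\end{enumerate}
The involution $\psi$ maps $\{\tr=0\}$ birationally onto the quadric $\{\tr(y^\#)=0\}$. This quadric is smooth, because $2\tr(y^\#)=\tr(y)^2-\tr(y^2)$ is a nondegenerate form. The restriction and its inverse have base schemes $Y_J\cap\{\tr=0\}$ and $Y_J$, both smooth, connected and of codimension at least $2$. So the restriction is special of type $(2,2)$; compare \cite[Example~4.1]{Sta}.
\end{example}

\begin{corollary}\label{cor:four}
Up to projective transformations of $\PP^n$ and $\PP^{n+1}$, every $\varphi$ as in Notation~\ref{not} is one of the four restrictions in Example~\ref{ex:jordan}. In particular $n\in\{4,7,13,25\}$ and $\Q$ is smooth.
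\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Zak's theorem we may assume that $\PP^{n+1}=\PP(J)$ and $\B'=Y_J$. The $n+2$ quadrics $G_0,\dots,G_n,q$ contain $Y_J$, and they are linearly independent because $\varphi^{-1}$ is dominant. By (a), they are the coordinates of $y^\#$ in some basis of $J$. This identifies $\PP^n$ with a hyperplane $\Pi\subset\PP(J)$, and $\varphi^{-1}$ with $\psi|_{\Q}$. Since $\det$ does not vanish identically on $\Q$, it follows that $\varphi=\psi|_\Pi$. The $F_i$ have no common factor, so $x^\#$ is a nonzero constant multiple of $F(x)$ on $\Pi$. Hence $Y_J\cap\Pi=\B$ is smooth, and by (b) we may take $\Pi=\{\tr=0\}$.
\end{proof}

\end{document}
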